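\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{notation}[definition]{Notation}
\newtheorem{note}[definition]{Note}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\def\R{\mathbb R}
\def\C{\mathbb C}

\begin{document}
\title{Thin modules with endpoint two for a bipartite \\
distance-regular graph; a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a bipartite distance-regular graph with diameter $D\ge 4$ and
valency $k\ge 3$, and let $T$ be its subconstituent algebra with respect to a
vertex. MacLean and Terwilliger described each thin irreducible $T$-module $W$
with endpoint 2. They found its dimension, two orthogonal bases, the
square-norms of the basis vectors, the action of the adjacency matrix, and the
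transition matrix between the bases. We give a short, self-contained proof of
this description, in which their four cases are treated together. The action of
the adjacency matrix on $W$ obeys a nonlinear recurrence due to Curtin. One
change of variable turns it into the three-term recurrence that defines the
polynomials in the description. The proof needs no orthogonality relation for
polynomials, no Christoffel--Darboux formula, and no study of the signs of these
polynomials.

\medskip\noindent
{\bf Keywords}. Bipartite distance-regular graph, Terwilliger algebra, thin
module, local eigenvalue.

\noindent
{\bf 2020 Mathematics Subject Classification}. Primary 05E30; Secondary 05C50.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a bipartite distance-regular graph with diameter $D\ge4$,
valency $k\ge3$, intersection numbers $b_i,c_i$, distance matrices $A_i$,
eigenvalues $\theta_0>\cdots>\theta_D$ and primitive idempotents
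$E_0,\ldots,E_D$. (Definitions are in Sections 2 and 4.) Fix a vertex $x$. The
adjacency matrix $A$ and the projections $E^*_i$ onto the subconstituents of $x$
generate the subconstituent algebra $T$, which was introduced in \cite{terwSub1}.
Up to isomorphism $T$ has one irreducible module with endpoint 0 and one with
endpoint 1, and both are thin \cite{curtin1}. Our subject is the next endpoint.

\medskip\noindent
Let $W$ be a thin irreducible $T$-module with endpoint 2, and let $v$ span
$E^*_2W$. Then $E^*_2A_2v=\eta v$ for a real number $\eta$, the local eigenvalue
of $W$. Put $d=\lfloor D/2\rfloor$ and
$\tilde\theta_j=-1-b_2b_3/(\theta_j^2-b_2)$ for $j\in\{1,d\}$. MacLean and
Terwilliger proved that $\tilde\theta_1\le\eta\le\tilde\theta_d$, and they split
the study of $W$ as follows.
\[
\begin{array}{c|l|c}
\mbox{case}&\mbox{condition}&\dim W\\ \hline
{\rm (i)}&\eta=\tilde\theta_1&D-3\\
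{\rm (ii)}&\eta=\tilde\theta_d,\ D\mbox{ odd}&D-3\\
{\rm (iii)}&\eta=\tilde\theta_d,\ D\mbox{ even}&D-2\\
{\rm (iv)}&\tilde\theta_1<\eta<\tilde\theta_d&D-1
\end{array}
\]
The first two cases are treated in \cite{mt1}, and the last two are the main
results of \cite{mt2}. In every case the nonzero vectors $E_jv$ form an
orthogonal basis for $W$, and so do the nonzero vectors $E^*_{i+2}A_iv$. The
square-norms, the matrix of $A$ and the transition matrix are given by closed
formulas, which involve the values of certain polynomials $P_i$ at a point
$\psi$ determined by $\eta$.

\medskip\noindent
The proof in \cite{mt2}, like its counterpart for endpoint 1 \cite{terw3}, goes
through orthogonal polynomials. A Christoffel--Darboux formula yields an
orthogonality relation for some polynomials in two variables. This is used to
find the signs of the $P_i(\psi)$, and so to show that they are nonzero. A
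further family $g_i$ can then be defined, and its recurrence and orthogonality
relation are established. Finally the vectors $g_i(A)v$ are identified with the
$E^*_{i+2}A_iv$, one case at a time.

\medskip\noindent
In the present paper we start from the module. A count of distances gives a
recurrence for the entries $\omega_i$ of the matrix of $A$ on $W$. These entries
are nonzero because $A$ is symmetric. We may therefore \emph{define} nonzero
numbers $\pi_i$ by requiring that the desired formula for $\omega_i$ hold with
$\pi_i$ in place of $P_i(\psi)$. The recurrence then says that $\pi_i=P_i(\psi)$.
This one step (Lemma \ref{solve}) gives both the formulas and the nonvanishing
of their denominators, so the polynomial theory above is not needed. The
resulting Theorem \ref{main} covers all four cases and contains
\cite[Theorems 14.1--14.8 and 16.1--16.8]{mt2}. In Section 8 we deduce the
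isomorphism and multiplicity theorems of \cite[Section 17]{mt2}. We assume only
the textbook facts listed at the start of Section 2.

\medskip\noindent
Several of our ingredients are known, and are proved here to keep the argument
complete. The closest earlier work is that of Curtin
\cite[Sections 9--11]{curtin2}. The recurrence of Lemma \ref{rec} is his, as is
the fact that $\eta$ determines $W$ up to isomorphism; for these attributions we
follow MacLean and Miklavi\v c \cite[Lemmas 3.5, 6.1]{mm}. Lemmas \ref{support}
and \ref{basis} restate relations from Curtin's work, and Lemma \ref{low} is
likewise known from \cite{curtin1,curtin2}. Lemmas \ref{entries}, \ref{pA} and
\ref{norm} can be found in \cite{mt1}. The change of variable is a form of the
classical linearization of a Riccati recurrence, familiar from the theory of
kernel polynomials \cite[Chapter I]{chihara}. Our contribution is to use it to
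pass directly from Curtin's recurrence to the full description of $W$.

\section{Preliminaries concerning bipartite distance-regular graphs}

Throughout, $\Gamma$ is a bipartite distance-regular graph with vertex set $X$,
distance function $\partial$, diameter $D\ge4$ and valency $k\ge3$. Thus whenever
$\partial(y,z)=i$, the vertex $z$ has $c_i$ neighbors at distance $i-1$ from $y$
and $b_i=k-c_i$ neighbors at distance $i+1$ from $y$. We use the following
standard facts \cite[Chapters 3, 4]{bcn}.

\medskip\noindent
We have $c_0=b_D=0$ and $c_1=1$, and the remaining $b_i,c_i$ are positive. The
number $k_i$ of vertices at distance $i$ from a given vertex satisfies $k_0=1$
and $k_ic_i=k_{i-1}b_{i-1}$. The distance matrix $A_i$ has $(y,z)$-entry 1 if
$\partial(y,z)=i$, and 0 otherwise. The $A_i$ sum to the all-ones matrix $J$.
With $A=A_1$ we have
\begin{equation}\label{AAi}
AA_i=b_{i-1}A_{i-1}+c_{i+1}A_{i+1}\qquad(0\le i\le D-1),
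\end{equation}
the first term being absent for $i=0$. The matrices $A_0,\ldots,A_D$ are a basis
for the complex algebra $M$ generated by $A$. The distinct eigenvalues
$k=\theta_0>\cdots>\theta_D$ of $A$ satisfy $\theta_{D-j}=-\theta_j$. Give
$V=\C^X$ the usual Hermitian inner product. Let $E_j$ be the orthogonal
projection onto the $\theta_j$-eigenspace, and let $m_j$ be its rank. Then
$E_0,\ldots,E_D$ are also a basis for $M$, and they sum to $I$.

\medskip\noindent
Put $d=\lfloor D/2\rfloor$. Among $\theta_1^2,\ldots,\theta_{D-1}^2$ the maximum
occurs exactly at the indices $1,D-1$ and the minimum exactly at $d,D-d$. These
two values differ, because $d\ge2$. We abbreviate
\[
t_j=\frac{m_j(k^2-\theta_j^2)}{|X|kb_1}\qquad(0\le j\le D),
\]
so that $t_0=t_D=0$ and the other $t_j$ are positive.

\begin{lemma}\label{entries}
Fix $j$ and write $E_j=\sum_h e_hA_h$. Then
\[
e_0-e_2=t_j,\qquad\qquad e_2-e_4=t_j\,\frac{\theta_j^2-b_2}{b_2b_3}.
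\]
Moreover $\theta_d^2<b_2<\theta_1^2$.
\end{lemma}
\begin{proof}
Taking traces gives $e_0=m_j/|X|$. From $AE_j=\theta_jE_j$ we get
$\theta_je_h=c_he_{h-1}+b_he_{h+1}$ for $0\le h\le3$. The equations for $h=0,1$
give $e_0-e_2=t_j$. Subtracting equation $h+2$ from equation $h$, for $h=0,1$,
gives
\[
\theta_j(e_0-e_2)=b_2(e_1-e_3),\qquad
\theta_j(e_1-e_3)=(e_0-e_2)+b_3(e_2-e_4),
\]
and the second formula follows. Sum that formula over $j$. Since $\sum_jE_j=I$,
we get $\sum_jt_j(\theta_j^2-b_2)=0$. So $b_2$ is an average of
$\theta_1^2,\ldots,\theta_{D-1}^2$ with positive weights, which proves the
inequalities.
\end{proof}

\noindent
In particular, the numbers $\tilde\theta_j=-1-b_2b_3/(\theta_j^2-b_2)$ are
defined for $j\in\{1,d\}$, and $\tilde\theta_1<-1<\tilde\theta_d$.

\section{The polynomials $p_i$ and $P_i$}

The description of $W$ is stated in terms of the following polynomials from
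\cite{mt1,mt2}.

\begin{definition}\label{poly}\rm
Let $s(i)$ be 0 for even $i$ and 1 for odd $i$. Define $p_i,P_i\in\R[\lambda]$
by $p_{-1}=P_{-1}=0$, $p_0=P_0=1$ and, for $0\le i\le D-1$,
\begin{align}
\lambda p_i&=c_{i+1}p_{i+1}+b_{i+1}p_{i-1},\label{prec}\\
\lambda^{s(i)}P_i&=c_{i+1}P_{i+1}+b_{i+1}P_{i-1}.\label{Prec}
\end{align}
Thus $p_i$ has degree $i$ and $p_i(\lambda)=\lambda^{s(i)}P_i(\lambda^2)$.
\end{definition}

\begin{lemma}\label{pA}
For $0\le i\le D$ we have $p_i(A)=A_i+A_{i-2}+A_{i-4}+\cdots$, where the sum
ends with $A_1$ or $A_0$.
\end{lemma}
\begin{proof}
Call the sum $B_i$, and put $B_{-1}=0$. Then $B_0=I$. By (\ref{AAi}) and
$b_h+c_h=k$,
\[
AB_i=c_{i+1}A_{i+1}+kB_{i-1}=c_{i+1}B_{i+1}+b_{i+1}B_{i-1}
\qquad(0\le i\le D-1).
\]
This is the recurrence (\ref{prec}).
\end{proof}

\section{The subconstituent algebra}

Fix $x\in X$ for the remainder of the paper. For any integer $i$, let $E^*_i$ be
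the diagonal matrix with $(y,y)$-entry 1 if $\partial(x,y)=i$, and 0 otherwise.
In particular $E^*_i=0$ for $i>D$. The spaces $E^*_iV$ are mutually orthogonal,
and since $\Gamma$ is bipartite,
\begin{equation}\label{step}
AE^*_iV\subseteq E^*_{i-1}V+E^*_{i+1}V.
\end{equation}
The \emph{subconstituent algebra} $T$ is generated by $A$ and the $E^*_i$. A
\emph{$T$-module} is a $T$-invariant subspace of $V$, and a minimal nonzero one
is \emph{irreducible}. The generators of $T$ are real and symmetric, so $V$ is an
orthogonal direct sum of irreducible $T$-modules.

\medskip\noindent
An irreducible $T$-module $W$ is \emph{thin} if $\dim E^*_iW\le1$ for all $i$.
Its \emph{endpoint} is the least $i$ with $E^*_iW\ne0$. If $W$ is thin with
endpoint 2, then the real symmetric matrix $E^*_2A_2E^*_2$ acts on the line
$E^*_2W$ as a real scalar, called the \emph{local eigenvalue} of $W$.

\begin{lemma}\label{support}
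Let $u\in E^*_rV$ satisfy $Ju=0$, and let $0\le i\le D$.
\begin{description}
\item[{\rm (i)}] If $r=1$ then $p_i(A)u\in E^*_{i+1}V$.
\item[{\rm (ii)}] If $r=2$ then $p_i(A)u-E^*_{i+2}A_iu\in E^*_iV$.
\end{description}
\end{lemma}
\begin{proof}
Let $\partial(x,y)=j$. By Lemma \ref{pA}, the $y$-coordinate of $p_i(A)u$ is the
sum of the coordinates $u_z$ over those $z$ with $\partial(x,z)=r$ and
$\partial(y,z)\in\{i,i-2,\ldots\}$. Every $z$ with $\partial(x,z)=r$ has
$\partial(y,z)\in\{j-r,j-r+2,\ldots,j+r\}$. So the sum is empty unless
$j\in\{i+r,i+r-2,\ldots\}$. If $j$ is in this set and $j\le i-r$, then every $z$
is included, and the sum is 0 because $Ju=0$. This leaves $j=i+1$ when $r=1$, and
$j\in\{i,i+2\}$ when $r=2$. For $j=i+r$ the $z$ included are exactly those with
$\partial(y,z)=i$, so the sum is the $y$-coordinate of $A_iu$.
\end{proof}

\section{The vectors $E_jv$}

\begin{definition}\label{Sdef}\rm
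Let $\eta\in\R$. Obtain the set $S$ from $\{1,2,\ldots,D-1\}$ by removing $1$ and
$D-1$ if $\eta=\tilde\theta_1$, removing $d$ and $D-d$ if $\eta=\tilde\theta_d$,
and removing nothing otherwise. Put
\[
\ell(\lambda)=1+\frac{(1+\eta)(\lambda-b_2)}{b_2b_3}.
\]
If $\eta=-1$ then $\ell=1$. If $\eta\ne-1$ then
\[
\ell(\lambda)=\frac{\psi-\lambda}{\psi-b_2},\qquad\mbox{where}\qquad
\psi=b_2-\frac{b_2b_3}{1+\eta}.
\]
\end{definition}

\begin{lemma}\label{norm}
Let $0\ne v\in E^*_2V$ satisfy $Jv=0$ and $E^*_2A_2v=\eta v$. With reference to
Definition \ref{Sdef},
\begin{equation}\label{Ejv}
\|E_jv\|^2=t_j\,\ell(\theta_j^2)\,\|v\|^2\qquad(0\le j\le D).
\end{equation}
Moreover $\tilde\theta_1\le\eta\le\tilde\theta_d$, and $E_jv\ne0$ if and only if
$j\in S$.
\end{lemma}
\begin{proof}
We may assume $\|v\|=1$. Two vertices at distance 2 from $x$ are at distance 0, 2
or 4 from each other, so $\langle A_hv,v\rangle=0$ for $h\notin\{0,2,4\}$. For
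$h=0,2,4$ this inner product equals $1$, $\eta$, $-1-\eta$ respectively, the last
because $Jv=0$. Hence
\[
\|E_jv\|^2=\langle E_jv,v\rangle=(e_0-e_2)+(1+\eta)(e_2-e_4),
\]
and Lemma \ref{entries} gives (\ref{Ejv}). Thus $E_0v=E_Dv=0$, and for
$j\in\{1,d\}$,
\[
0\le\ell(\theta_j^2)=\frac{(\theta_j^2-b_2)(\eta-\tilde\theta_j)}{b_2b_3}.
\]
Since $\theta_d^2<b_2<\theta_1^2$, this gives the bounds on $\eta$. It also shows
that for $j\in\{1,d\}$ each of $E_jv$, $E_{D-j}v$ vanishes exactly when
$\eta=\tilde\theta_j$. Finally, $\ell$ is a nonzero polynomial of degree at most
1 that is nonnegative at $\theta_d^2$ and $\theta_1^2$. So it is positive
strictly between these points, and the remaining $E_jv$ are nonzero.
\end{proof}

\section{The vectors $E^*_{i+2}A_iv$}

\begin{notation}\label{W}\rm
Let $W$ be a thin irreducible $T$-module with endpoint 2 and local eigenvalue
$\eta$, and take $S$, $\psi$ from Definition \ref{Sdef}. Let $v$ span $E^*_2W$.
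The vector $Jv$ is constant and $E^*_0Jv\in E^*_0W=0$, so $Jv=0$. Put
\[
v_i=E^*_{i+2}A_iv\qquad(0\le i\le D),\qquad\qquad v_{-1}=v_{-2}=0.
\]
Let $n$ be the least positive integer with $v_n=0$. Since $E^*_{D+1}=0$, we have
$n\le D-1$.
\end{notation}

\begin{lemma}\label{basis}
With reference to Notation \ref{W}, the vectors $v_0,\ldots,v_{n-1}$ are an
orthogonal basis for $W$. Also $W=Mv$, and $v_i=0$ for $i\ge n$. There are
scalars $\omega_0=0,\omega_1,\ldots,\omega_{n-1}$ such that
\begin{align}
Av_i&=c_{i+1}v_{i+1}+\omega_iv_{i-1}&&(0\le i\le n-1),\label{Av}\\
\omega_i\|v_{i-1}\|^2&=c_i\|v_i\|^2&&(1\le i\le n-1).\label{ratio}
\end{align}
In particular $\omega_1,\ldots,\omega_{n-1}$ are positive.
\end{lemma}
\begin{proof}
Let $0\le i\le n-1$. Each $A_hv$ is supported within distance $h+2$ of $x$, so
(\ref{AAi}) gives
\[
E^*_{i+3}Av_i=E^*_{i+3}AA_iv=c_{i+1}v_{i+1}.
\]
As $W$ is thin with endpoint 2, the space $E^*_{i+1}W$ is spanned by $v_{i-1}$.
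Now (\ref{Av}) follows from (\ref{step}). Hence the nonzero orthogonal vectors
$v_0,\ldots,v_{n-1}$ span a $T$-module, which must be $W$. They lie in $Mv$ by
(\ref{Av}) and induction, so $W=Mv$. For $i\ge n$ we have $v_i\in E^*_{i+2}W=0$.
Equation (\ref{ratio}) is the identity
$\langle Av_i,v_{i-1}\rangle=\langle v_i,Av_{i-1}\rangle$.
\end{proof}

\noindent
The space $E^*_iW$ is spanned by $v_{i-2}$. So by Lemma \ref{support}(ii) there
are scalars $\varphi_i$, with $\varphi_0=\varphi_1=0$, such that
\begin{equation}\label{two}
p_i(A)v=v_i-\varphi_iv_{i-2}\qquad(0\le i\le n+1).
\end{equation}
The next lemma is Curtin's recurrence \cite[Section 10]{curtin2}.

\begin{lemma}\label{rec}
With reference to Notation \ref{W}, we have $\varphi_2=-1-\eta$ and
\begin{align}
\omega_i+c_{i+1}\varphi_{i+1}&=b_{i+1}+c_{i-1}\varphi_i
&&(1\le i\le n-1),\label{R1}\\
\omega_{i-2}\,\varphi_i&=b_{i+1}\varphi_{i-1}&&(3\le i\le n).\label{R2}
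\end{align}
\end{lemma}
\begin{proof}
For $i=2$, equation (\ref{two}) reads $v+A_2v=v_2-\varphi_2v$. The inner product
with $v$ gives $\varphi_2=-1-\eta$. For $1\le i\le n$, equations (\ref{prec}) and
(\ref{two}) give
\[
A(v_i-\varphi_iv_{i-2})=c_{i+1}(v_{i+1}-\varphi_{i+1}v_{i-1})
+b_{i+1}(v_{i-1}-\varphi_{i-1}v_{i-3}).
\]
Expand the left side using (\ref{Av}) and $Av_n=0$. The coefficients of $v_{i-1}$
yield (\ref{R1}), and those of $v_{i-3}$ yield (\ref{R2}).
\end{proof}

\noindent
We now solve this recurrence.

\begin{lemma}\label{solve}
With reference to Notation \ref{W}, the following hold.
\begin{description}
\item[{\rm (i)}] If $\eta\ne-1$, then $P_i(\psi)\ne0$ for $0\le i\le n+1$, and
with $\pi_i=P_i(\psi)$ we have
\begin{align}
\omega_i&=\frac{b_{i+1}c_{i+2}}{c_i}\,
\frac{\pi_{i-1}\pi_{i+2}}{\pi_i\pi_{i+1}}&&(1\le i\le n-1),\label{om}\\
\varphi_i&=\frac{b_ib_{i+1}}{c_{i-1}c_i}\,\frac{\pi_{i-2}}{\pi_i}
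&&(2\le i\le n).\label{ph}
\end{align}
\item[{\rm (ii)}] If $\eta=-1$, then $\omega_i=b_{i+1}$ for $1\le i\le n-1$, and
$\varphi_i=0$ for $0\le i\le n$.
\end{description}
\end{lemma}
\begin{proof}
(i) We define numbers $\pi_i$ from the module, and then show that they equal
$P_i(\psi)$. Put
\[
\pi_{-1}=0,\qquad\pi_0=\pi_1=1,\qquad
\pi_2=-\frac{b_2b_3}{c_2(1+\eta)}=\frac{\psi-b_2}{c_2},
\]
and let (\ref{om}) define $\pi_3,\ldots,\pi_{n+1}$ in turn. Since $n\le D-1$, the
scalars $\omega_i,b_{i+1},c_i,c_{i+2}$ in (\ref{om}) are all nonzero. So this
definition is valid, and $\pi_0,\ldots,\pi_{n+1}$ are nonzero.

Equation (\ref{ph}) holds for $i=2$ because $\varphi_2=-1-\eta$. For
$3\le i\le n$ it follows from (\ref{R2}) by induction:
\[
\varphi_i=b_{i+1}\cdot
\frac{b_{i-1}b_i\,\pi_{i-3}}{c_{i-2}c_{i-1}\,\pi_{i-1}}\cdot
\frac{c_{i-2}\,\pi_{i-2}\pi_{i-1}}{b_{i-1}c_i\,\pi_{i-3}\pi_i}
=\frac{b_ib_{i+1}}{c_{i-1}c_i}\,\frac{\pi_{i-2}}{\pi_i}.
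\]
Now insert (\ref{om}), (\ref{ph}) and $\varphi_1=0$ into (\ref{R1}), and multiply
by $c_i\pi_i/(b_{i+1}\pi_{i-1})$. Term by term, the result is
\[
\frac{c_{i+2}\pi_{i+2}+b_{i+2}\pi_i}{\pi_{i+1}}
=\frac{c_i\pi_i+b_i\pi_{i-2}}{\pi_{i-1}}\qquad(1\le i\le n-1).
\]
So for $0\le j\le n$ the quotient $(c_{j+1}\pi_{j+1}+b_{j+1}\pi_{j-1})/\pi_j$
depends only on the parity of $j$. It equals 1 for $j=0$, and
$c_2\pi_2+b_2=\psi$ for $j=1$. This is the recurrence (\ref{Prec}) at
$\lambda=\psi$. Hence $\pi_j=P_j(\psi)$ for $0\le j\le n+1$.

(ii) Here $\varphi_2=0$, so (\ref{R2}) gives $\varphi_i=0$ for $i\le n$. Then
(\ref{R1}) gives $\omega_i=b_{i+1}$.
\end{proof}

\section{The structure of the thin irreducible $T$-modules with endpoint 2}

We can now prove the theorem of MacLean and Terwilliger.

\begin{theorem}\label{main}
Let $W$ be a thin irreducible $T$-module with endpoint 2 and local eigenvalue
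$\eta$. Let $v$ span $E^*_2W$, write $v_i=E^*_{i+2}A_iv$, and take $S$, $\psi$
from Definition \ref{Sdef}. Then $\tilde\theta_1\le\eta\le\tilde\theta_d$, and
$W=Mv$ has dimension $n=|S|$. Each of
\[
E_jv\quad(j\in S),\qquad\qquad v_i\quad(0\le i\le n-1)
\]
is an orthogonal basis for $W$, and all other $E_jv$ and $v_i$ are zero. Thus
$E_jW$ has dimension 1 for $j\in S$, and $E^*_iW$ has dimension 1 for
$2\le i\le n+1$, while all other $E_jW$ and $E^*_iW$ are zero.

If $\eta\ne-1$, then $P_0(\psi),\ldots,P_{n+1}(\psi)$ are nonzero and
{\rm (a)--(d)} hold.
\begin{description}
\item[{\rm (a)}] For $j\in S$,
\[
\|E_jv\|^2=\frac{m_j(k^2-\theta_j^2)(\psi-\theta_j^2)}{|X|kb_1(\psi-b_2)}\,
\|v\|^2.
\]
\item[{\rm (b)}] In the basis $v_0,\ldots,v_{n-1}$ the matrix of $A$ is
tridiagonal, with zero diagonal, subdiagonal $c_1,\ldots,c_{n-1}$ and
superdiagonal $\omega_1,\ldots,\omega_{n-1}$, where
\[
\omega_i=\frac{b_{i+1}c_{i+2}}{c_i}\,
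\frac{P_{i-1}(\psi)P_{i+2}(\psi)}{P_i(\psi)P_{i+1}(\psi)}.
\]
\item[{\rm (c)}] For $0\le i\le n-1$,
\[
\|v_i\|^2=\frac{k_ib_ib_{i+1}c_{i+1}c_{i+2}}{kb_1(\psi-b_2)}\,
\frac{P_{i+2}(\psi)}{P_i(\psi)}\,\|v\|^2.
\]
\item[{\rm (d)}] For $0\le i\le\min\{n,D-2\}$ we have
$v_i=g_i(A)v=\sum_{j\in S}g_i(\theta_j)E_jv$, where
\[
g_i=\sum_{\substack{0\le h\le i\\ i-h\ {\rm even}}}
\frac{P_h(\psi)}{P_i(\psi)}\,\frac{k_ib_ib_{i+1}}{k_hb_hb_{h+1}}\,p_h.
\]
\end{description}
If $\eta=-1$, then {\rm (a)--(d)} hold with the displayed formulas replaced by
\begin{gather*}
\|E_jv\|^2=\frac{m_j(k^2-\theta_j^2)}{|X|kb_1}\,\|v\|^2,\qquad
\omega_i=b_{i+1},\\
\|v_i\|^2=\frac{k_ib_ib_{i+1}}{kb_1}\,\|v\|^2,\qquad g_i=p_i.
\end{gather*}
\end{theorem}
\begin{proof}
Take $n$ from Notation \ref{W}. By Lemma \ref{basis}, $v_0,\ldots,v_{n-1}$ are an
orthogonal basis for $W=Mv$. The vectors $E_jv$ are orthogonal and span $Mv$, and
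by Lemma \ref{norm} the nonzero ones are indexed by $S$. So $n=|S|$. The first
paragraph, the nonvanishing of the $P_i(\psi)$, and both versions of (a) and (b)
are now contained in Lemmas \ref{norm}, \ref{basis} and \ref{solve}.

For the rest put $\kappa_i=k_ib_ib_{i+1}$. Then $\kappa_0=kb_1$, and
$\kappa_i/\kappa_{i-1}=b_{i+1}/c_i$ for $1\le i\le D-2$.

(c) In either version the right side equals $\|v\|^2$ at $i=0$; in the first this
uses $c_2P_2(\psi)=\psi-b_2$. By (b), passing from $i-1$ to $i$ multiplies the
right side by $\omega_i/c_i$. By (\ref{ratio}) the same is true of the left side.

(d) If $\eta=-1$ then $v_i=p_i(A)v$ by (\ref{two}) and Lemma \ref{solve}(ii).
Otherwise (\ref{ph}) reads
$\varphi_i=\kappa_iP_{i-2}(\psi)/(\kappa_{i-2}P_i(\psi))$. Hence $g_0=p_0$,
$g_1=p_1$ and $g_i=p_i+\varphi_ig_{i-2}$, and (\ref{two}) gives $v_i=g_i(A)v$ by
induction. In both cases $g_i(A)=\sum_jg_i(\theta_j)E_j$ completes the proof.
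\end{proof}

\noindent
In case (iii) of the Introduction we have $\theta_d=0$, so $\eta=b_3-1$ and
$\psi=0$. Here $S$ omits only $d$, so $n=D-2$, and (d) includes the identity
$g_{D-2}(A)v=E^*_DA_{D-2}v=0$. In case (iv) we have $S=\{1,\ldots,D-1\}$ and
$n=D-1$. In both cases (d) holds for $0\le i\le D-2$. These are the statements of
\cite[Sections 14, 16]{mt2}.

\begin{note}\rm
As an intermediate step, \cite[Sections 13, 15]{mt2} obtain the same formulas for
spaces $Mv$ that need not be $T$-modules. We do not need this, but the argument
above gives it as well. Let $v$ be as in Lemma \ref{norm}, and put
$n=\dim Mv=|S|$ and $u_i=p_i(A)v$. For $0\le i\le n+1$ let $v_i$ now be the
component of $u_i$ orthogonal to $u_0,\ldots,u_{i-1}$. Since $p_i$ has degree
$i$, the vectors $v_0,\ldots,v_{n-1}$ are an orthogonal basis for $Mv$, and
$v_n=v_{n+1}=0$. By Lemma \ref{support}(ii), $u_i$ is orthogonal to each earlier
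$u_h$ with $h\ne i-2$. By induction, (\ref{two}) holds and $v_i$ is a combination
of $u_i,u_{i-2},\ldots$\,. Then (\ref{prec}) shows that $Av_i-c_{i+1}v_{i+1}$ is
a combination of $v_{i-1},v_{i-3},\ldots$\,. Only $v_{i-1}$ can occur, since
$\langle Av_i,v_h\rangle=\langle v_i,Av_h\rangle=0$ for $h<i-1$. So (\ref{Av})
and (\ref{ratio}) hold, and the proofs of Lemmas \ref{rec}, \ref{solve} and of
(a)--(d) apply without change.
\end{note}

\section{Isomorphism classes and multiplicities}

\begin{theorem}\label{iso}
Let $W$ be as in Theorem \ref{main}. An irreducible $T$-module $W'$ is isomorphic
to $W$ if and only if it is thin with endpoint 2 and local eigenvalue $\eta$.
\end{theorem}
\begin{proof}
An isomorphism preserves the dimensions of the $E^*_iW$ and the action of
$E^*_2A_2E^*_2$, so the conditions are necessary. Conversely, by Theorem
\ref{main}, the dimension $n$ and the matrices of $A$ and the $E^*_i$ in the
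basis $v_0,\ldots,v_{n-1}$ depend only on $\Gamma$ and $\eta$.
\end{proof}

\noindent
Let $\eta_1,\ldots,\eta_{k_2}$ be the eigenvalues of $E^*_2A_2E^*_2$ on $E^*_2V$.
Let $p^2_{22}$ be the number of vertices at distance 2 from both $y$ and $z$,
where $\partial(y,z)=2$. Let $Y$ be the $T$-module generated by $E^*_0V+E^*_1V$.

\begin{lemma}\label{low}
The space $E^*_2Y$ has dimension $k$. The eigenvalues of $E^*_2A_2E^*_2$ on it
are $p^2_{22}$ together with $k-1$ copies of $b_3-1$.
\end{lemma}
\begin{proof}
Let $\hat x$ be the characteristic vector of $x$, and let
$N=\{w\in E^*_1V:Jw=0\}$. Then $\dim N=k-1$, and $E^*_0V+E^*_1V$ is spanned by
$\hat x$, $A\hat x$ and $N$. We have $A_i\hat x\in E^*_iV$, and
$p_i(A)N\subseteq E^*_{i+1}V$ by Lemma \ref{support}(i). So the span of $M\hat x$
and $MN$ is a $T$-module. It therefore equals $Y$, and
$E^*_2Y=\C A_2\hat x+AN$. This sum is direct, since $J$ vanishes on $AN$ but not
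on $A_2\hat x$. The vector $A_2\hat x$ has eigenvalue $p^2_{22}$.

Let $w\in N$. Applying $E^*_1$ to $A^2w=c_2p_2(A)w+b_2w$ gives $E^*_1A^2w=b_2w$,
so $\dim AN=k-1$. Applying $E^*_2$ to
\[
(I+A_2)Aw=Ap_2(A)w=c_3p_3(A)w+b_3Aw
\]
gives $E^*_2A_2Aw=(b_3-1)Aw$.
\end{proof}

\noindent
Number the eigenvalues so that $\eta_1,\ldots,\eta_k$ are those of Lemma
\ref{low}. For $\eta\in\R$ let ${\rm mult}_\eta$ count the occurrences of $\eta$
among $\eta_{k+1},\ldots,\eta_{k_2}$. Fix an orthogonal decomposition of $V$ into
irreducible $T$-modules, and let $\mu_\eta$ count the thin summands with endpoint
2 and local eigenvalue $\eta$. By Theorem \ref{iso}, $\mu_\eta$ is the
multiplicity in $V$ of any such module.

\begin{theorem}\label{mult}
We have $\mu_\eta\le{\rm mult}_\eta$ for all $\eta\in\R$. Equality holds for all
$\eta$ if and only if every irreducible $T$-module with endpoint 2 is thin.
\end{theorem}
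\begin{proof}
For a summand $W$, the space $E^*_0W+E^*_1W$ generates $W$ if the endpoint is at
most 1, and is zero otherwise. So $Y$ is the sum of the summands with endpoint at
most 1. The orthogonal complement $U$ of $E^*_2Y$ in $E^*_2V$ is therefore the
direct sum of the spaces $E^*_2W$, taken over the summands $W$ with endpoint 2.
Each of these spaces is nonzero and invariant under $E^*_2A_2E^*_2$, and the
eigenvalues on $U$ are $\eta_{k+1},\ldots,\eta_{k_2}$. A thin summand contributes
its local eigenvalue once. Hence ${\rm mult}_\eta-\mu_\eta$ is the number of
copies of $\eta$ contributed by the nonthin summands. This number is nonnegative,
and it vanishes for all $\eta$ exactly when every summand with endpoint 2 is
thin. Finally, every irreducible $T$-module has a nonzero projection onto some
summand, and so is isomorphic to that summand.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bcn} A. E. Brouwer, A. M. Cohen, and A. Neumaier.
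{\it Distance-Regular Graphs}. Springer-Verlag, Berlin, 1989.

\bibitem{chihara} T. S. Chihara.
{\it An Introduction to Orthogonal Polynomials}. Gordon and Breach, New York,
1978.

\bibitem{curtin1} B. Curtin.
{\it Bipartite distance-regular graphs, Part I}.
Graphs Combin. {\bf 15} (1999), 143--158.

\bibitem{curtin2} B. Curtin.
{\it Bipartite distance-regular graphs, Part II}.
Graphs Combin. {\bf 15} (1999), 377--391.

\bibitem{mm} M. S. MacLean and \v S. Miklavi\v c.
{\it On bipartite distance-regular graphs with exactly two irreducible
$T$-modules with endpoint two}.
Linear Algebra Appl. {\bf 515} (2017), 275--297. Numbering as in
arXiv:1611.02326.

\bibitem{mt1} M. S. MacLean and P. Terwilliger.
{\it Taut distance-regular graphs and the subconstituent algebra}.
Discrete Math. {\bf 306} (2006), 1694--1721; arXiv:math/0508399.

\bibitem{mt2} M. S. MacLean and P. Terwilliger.
{\it The subconstituent algebra of a bipartite distance-regular graph; thin
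modules with endpoint two}.
Discrete Math. {\bf 308} (2008), 1230--1259. Numbering as in
arXiv:math/0604351.

\bibitem{terwSub1} P. Terwilliger.
{\it The subconstituent algebra of an association scheme I}.
J. Alg. Combin. {\bf 1} (1992), 363--388.

\bibitem{terw3} P. Terwilliger.
{\it The subconstituent algebra of a distance-regular graph; thin modules with
endpoint one}. Linear Algebra Appl. {\bf 356} (2002), 157--187.

\end{thebibliography}
\end{document}
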